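# Exact Density Matrix Reconstruction by Terahertz Streaking with Unsynchronized, Partially Coherent Probe Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terahertz-assisted photoionization maps the density matrix of a multilevel system onto photoelectron spectra. The existing protocol needs a transform-limited probe that is timed to a fraction of the fastest beat and is shorter than the relaxation dynamics. We remove these three conditions by locking the terahertz field to the pump and scanning its amplitude. Within the strong-field approximation, shot-averaged spectra are proved to determine the two-time emission function for any monotonic streaking ramp. This gives the time-dependent density matrix for arbitrary open dynamics and unknown probe statistics: exactly with enough detection channels, and up to a bounded line-overlap error with one. A linear ramp admits an explicit, stable inversion. For a freely evolving state and a narrow-band probe, the error approaches the quantum limit for unbiased tomography with individually detected electrons.

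---

Electronic coherences beat on the femtosecond and attosecond scale, and their decay records how an atom or molecule becomes correlated with its surroundings. They have been followed in real time with attosecond pulses locked to the exciting field [1,2]. Free-electron lasers (FELs) offer a much wider range of photon energies. However, their arrival time typically fluctuates by many beat periods, and self-amplified spontaneous emission (SASE) produces a different waveform in every shot.

Following a sideband proposal of Kowalewski *et al.* [3], Zhang, Yan and Jiang showed that terahertz (THz) streaking makes sub-femtosecond beats visible with a femtosecond extreme ultraviolet (XUV) probe [4]. Each density matrix element $\rho_{ij}$ then appears as a Gaussian peak in the photoelectron spectrum. Their protocol assumes a transform-limited XUV pulse centered on the zero of the THz vector potential. It also needs attosecond control of the pump–XUV delay, and state amplitudes that change little during the pulse. It was demonstrated numerically for populations and for coherences between adjacent excited levels.

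Other methods address parts of this problem. Mixed-state retrieval from spectrograms [5,6] and spectral shearing [7,8] reconstruct the state of a *free* electron, in which probe jitter and partial coherence appear as a loss of purity. Double-pulse photoemission gives the two-time Green's function of the sample, using a controlled probe correlation function [9]. Correlation methods extract Raman signals from stochastic pulses [10], and self-referenced or covariance streaking measures emission delays despite jitter [11]. Streaking spectrograms can also be inverted numerically without the central-momentum approximation [12]. To our knowledge, none of these works establishes that the bound-state matrix $\rho(t)$ can be recovered with a probe that is both unknown and unsynchronized.

In this work, we prove that it can. The THz field is locked to the pump instead of the XUV pulse, for example by deriving both from one laser. The XUV pulse may arrive anywhere on a monotonic part of the vector potential, which can last up to half a THz period. As in a streak camera [13], the final momentum records the time of ionization, so the probe only has to supply photons. The THz amplitude is scanned, and only shot-averaged spectra are recorded.

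We use the model of Ref. [4]: the strong-field approximation, first order in the XUV field, with momentum-independent dipoles and bound dynamics unaffected by the THz field. Atomic units are used. The vector potential is $A(t)=\alpha f(t)$, with known waveform $f$. The positive-frequency XUV field $\mathcal E(t)$ is random, and its statistics include the jitter. These statistics are unknown, but independent of $\alpha$ and of the system.

The $N$ levels have known dipoles $m_i$. Their amplitudes $\psi_i(t)$ are vectors in the state space of the ion and environment, with $\rho_{ij}(t)=\langle\psi_j(t)|\psi_i(t)\rangle$. Driven and non-Markovian dynamics are included. Writing a bar for the shot average, the spectrum of longitudinal momenta is (see S.I)

$$
w(p;\alpha)=\iint dt\,dt'\,C(t,t')\exp\Big\{\frac i2\int_{t'}^{t}[p+\alpha f(t'')]^2dt''\Big\},\tag{1}
$$

$$
C(t,t')=\overline{\langle b(t')|b(t)\rangle},\qquad b(t)=\mathcal E(t)\sum_i m_i\psi_i(t).\tag{2}
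$$

We take $C$ to be continuous. At equal times the phase of the probe drops out:

$$
C(t,t)=I(t)\sum_{ij}m_im_j^*\rho_{ij}(t),\qquad I(t)=\overline{|\mathcal E(t)|^2}.\tag{3}
$$

Jitter and pulse duration therefore *multiply* $\rho(t)$ by an envelope and do not smooth it. The question is whether Eq. (1) can be inverted.

**Result 1 (uniqueness).** *Let the XUV field vanish outside a finite closed interval $W$, on which $f$ is smooth and $df/dt>0$. Then $w(p;\alpha)$ on any nonempty open set of $(p,\alpha)$ determines $C(t,t')$. This has two consequences.*

*(a) Suppose several transverse momenta are recorded, and their matrices $(m_im_j^*)$ span the Hermitian $N\times N$ matrices. Then the spectra determine $I(t)$, and they determine $\rho(t)$ exactly wherever $I(t)>0$.*

*(b) Suppose one channel is recorded, with all $m_i\ne0$. Choose disjoint energy bands $B_i$, one for each photoelectron line, and define*

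$$
J_{ij}(t)=\frac1{2\pi m_im_j^*}\int_{B_i}\!d\varepsilon\int_{B_j}\!d\varepsilon'\,\tilde C(\varepsilon,\varepsilon')\,e^{-i(\varepsilon-\varepsilon')t},\tag{4}
$$

*where $\tilde C$ is $C$ in the energy representation. Normalize $\int I\,dt=1$, and let $\ell$ be the total spectral weight of the functions $\mathcal E\psi_i$ outside their own bands. Then, in trace norm,*

$$
\int dt\,I(t)\,\Big\|\frac{J(t)}{\operatorname{Tr}J(t)}-\rho(t)\Big\|_1\le2\delta(2+\delta),\qquad \delta=\sqrt{N\ell}\,\max_{i,j}\Big|\frac{m_i}{m_j}\Big|.\tag{5}
$$

The proof is given in S.II. It keeps the full Volkov phase, and it uses neither a linear ramp, a central momentum, nor slowly varying amplitudes. No delay scan is needed within the illuminated interval.

With one channel, some spectral condition is unavoidable. Emission from one stationary level is indistinguishable from emission from another level by a frequency-shifted probe. The protocol of Ref. [4] also requires resolved lines.

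Result 1 relies on analytic continuation and gives no control of noise. For stable formulas we take a linear ramp, $A=\alpha t$, as in Ref. [4]. Set $x=1/\alpha$ and $k(\varepsilon)=\sqrt{2\varepsilon}$. For forward-emitted electrons, the Fourier transform of the spectrum is (see S.I)

$$
\chi(\nu,x)\equiv\int\frac{dp}{2\pi}\,e^{-i\nu xp}\,w(p;1/x)
=\int d\varepsilon\,\frac{\tilde C(\varepsilon,\varepsilon-\nu)}{\sqrt{kk'}}\,e^{-ix\Phi_\nu(\varepsilon)},\tag{6}
$$

with $k=k(\varepsilon)$, $k'=k(\varepsilon-\nu)$ and $\Phi_\nu=(k^3-k'^3)/3$. The only further approximation here is a stationary-phase step with relative error of order $|\alpha|/k^3$. This is about $10^{-4}$ for the fields of Ref. [4]. Results 2 and 3 are exact consequences of Eq. (6).

For $\nu\neq0$ the function $\Phi_\nu$ is strictly monotonic, so Eq. (6) is a Fourier transform in $\zeta=\Phi_\nu(\varepsilon)$. The amplitude scan is thus a form of chronocyclic tomography [14]. A maximum field $\alpha_0$ leaves the interval $|x|<x_0=1/\alpha_0$ unmeasured, but that interval can be filled in.

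**Result 2 (stable inversion).** *Let the spectrum of $b$ lie in a compact set $B=\bigcup_iB_i$ of positive energies, with largest momentum $k_{\max}$. Let $\chi$ be measured for $|x|\ge x_0$, in both polarities. For $\nu\ne0$, let $Y$ be the image under $\Phi_\nu$ of $\{\varepsilon\in B:\varepsilon-\nu\in B\}$, and let $Y_{ij}$ be the part with $\varepsilon\in B_i$ and $\varepsilon-\nu\in B_j$. Let $Q$ be the operator on $L^2(Y)$ with kernel $\sin[x_0(\zeta-\zeta')]/[\pi(\zeta-\zeta')]$. Then $\|Q\|<1$, and $\tilde J(\nu)=\int J(t)e^{i\nu t}dt$ is given by*

$$
\tilde J_{ij}(\nu)=\frac1{m_im_j^*}\int_{Y_{ij}}\!\sqrt{kk'}\;r(\zeta)\,d\zeta,\qquad
r=\sum_{l\ge0}Q^l\!\int_{|x|\ge x_0}\!\frac{dx}{2\pi}\,\chi(\nu,x)e^{ix\zeta}.\tag{7}
$$

*An error $\delta\chi$ in the data produces an error*

$$
|\delta\tilde J_{ij}(\nu)|^2\le\frac{k_{\max}^2\,\alpha_0\,\kappa}{2|m_im_j|^2(1-\|Q\|)}\int_{|x|\ge x_0}|\delta\chi(\nu,x)|^2dx,\tag{8}
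$$

*where $\kappa=x_0|Y|/\pi$ and $\|Q\|\le\kappa$.*

The derivation is in S.III. Apart from the choice of bands, Eq. (7) contains no property of the probe. It applies to distant levels and to equal gaps. Any emission outside $B$ counts as part of $\delta\chi$.

The parameter $\kappa$ has a simple meaning. Electrons from two levels reach the same final momentum if they are released a time $s=|k-k'|/\alpha_0$ apart. For an isolated pair of lines, $\kappa$ is at most about $s$ times the band width, divided by $\pi$. For a 3 eV gap with $k\approx1.9$ and $\alpha_0=6\times10^{-4}$, the lag is 2.4 fs, so $\kappa<1$ for bands narrower than about 0.9 eV. Wider bands remain invertible, with greater noise amplification.

Fewer data suffice when the state evolves freely during the measurement. Let the energies $E_i$ be known and distinct, with gaps $\Delta_{ij}=E_i-E_j$, and let $\rho$ now denote the state at $t=0$. Suppose the mean power spectrum $S(\omega)$ of the probe is known, has compact support, and gives disjoint photoelectron lines.

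We add a random delay $\tau$ to the XUV pulse, on top of its unknown jitter. Its distribution is chosen so that $\overline{e^{i\lambda\tau}}=0$ at every nonzero $\lambda=\Delta_{ij}-\Delta_{i'j'}$. Such a distribution always exists (see S.IV). With $k_i=\sqrt{2(\omega+E_i)}$, define

$$
K_{ij}(x)=m_im_j^*\int d\omega\,\frac{S(\omega)}{\sqrt{k_ik_j}}\,e^{-ix(k_i^3-k_j^3)/3},\qquad V_{ij}(x)=\frac{K_{ij}(x)}{\sqrt{\eta_i\eta_j}},\tag{9}
$$

where $\eta_i=K_{ii}>0$ is the ionization efficiency. The detected electrons sample the weighted state $\varrho_{ij}=\sqrt{\eta_i\eta_j}\,\rho_{ij}/\sum_l\eta_l\rho_{ll}$, which is equivalent to $\rho$.

**Result 3 (optimality).** *For every jitter distribution and all spectral-phase statistics, the average over detected electrons at each gap $\Delta\neq0$ is*

$$
\big\langle e^{-i\Delta xp}\big\rangle=\sum_{\Delta_{ij}=\Delta}V_{ij}(x)\,\varrho_{ij}.\tag{10}
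$$

*One THz-free spectrum and at most $N-1$ streaked spectra determine $\rho$. One streaked spectrum suffices if all gaps differ. From $n$ independent electrons one obtains an unbiased estimate $\hat\varrho$ with mean squared Hilbert–Schmidt error*

$$
\mathbb E\|\hat\varrho-\varrho\|_2^2\le\frac1n\Big[\frac{N+1}{N}\sum_{\Delta\ne0}\operatorname{Tr}G_\Delta^{-1}+\frac{N^2-1}{N}\Big].\tag{11}
$$

*Here $G_\Delta$ is the Gram matrix, averaged over the amplitudes used, of the functions $V_{ij}(x)$ with $\Delta_{ij}=\Delta$. For a suitable finite set of amplitudes, the right-hand side tends, as the probe bandwidth vanishes, to*

$$
\frac{(N+1)^2(N-1)}{N\,n}.\tag{12}
$$

*No unbiased scheme that measures $n$ electrons one at a time has a smaller worst-case error.*

Equation (12) is the Gill–Massar bound [15], which also applies to perfectly synchronized attosecond probes. The limiting measurement is a weighted 2-design of the kind known in quantum tomography [16]. What is new here is that unsynchronized streaking realizes it for any nondegenerate level scheme.

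As an example, take the four levels $(-0.5,-0.29,-0.18,-0.06)$ of Ref. [4] without relaxation, with photon energy 2 and $\alpha=6\times10^{-4}$. The six gaps are distinct multiples of $0.01$, so a delay uniform over $2\pi/0.01\approx15$ fs is sufficient. The lags are $s_{ij}\approx98$, 103, 195, 201, 293 and 396 a.u. A nearly Gaussian spectrum of rms width $\sigma$ gives $|V_{ij}|^{-2}\approx e^{\sigma^2s_{ij}^2}$. For $\sigma=50$ meV, Eq. (11) evaluates to about $22/n$ for the entire matrix, compared with the limit $18.75/n$.

Some requirements remain. The pump–THz timing must be stable to a fraction of the beat period. Some such reference is necessary, because a pump unrelated to both fields leaves no coherence in averaged spectra. The THz amplitude must be reproducible, and the spectrometer must resolve fringes of period $2\pi|\alpha/\nu|$ in $p$. Equation (6) also idealizes the ramp. For a sinusoid of frequency $\Omega$, the neglected phase is about $\nu\Omega^2t^3/6$, which is 0.1 rad for a 3 eV gap at 1 THz and $|t|=15$ fs. Result 1 has no such restriction, but we have not proved stability for curved ramps.

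In summary, THz streaking can reconstruct a transient density matrix without a short, coherent or synchronized XUV probe. Amplitude-scanned spectra determine the emission function on any monotonic ramp, for arbitrary open dynamics. On a linear ramp the inversion is explicit and stable, and for free evolution it approaches the quantum limit on precision per electron. These results apply directly to SASE sources.

## S.I. Streaked ionization by a random probe

### Open-system amplitude

Write the state before ionization as $\sum_i|i\rangle|\phi_i(t)\rangle$, where $\phi_i$ describes the ion and the environment. Mixed states and classical noise are included by purification. Let $U(t,0)$ propagate the ion and the environment once the electron has left, and put $\psi_i(t)=U(t,0)^\dagger\phi_i(t)$. Unitarity gives $\langle\psi_j(t)|\psi_i(t)\rangle=\rho_{ij}(t)$.

To first order in the XUV field, and up to a common unitary and a constant factor, the ionization amplitude is

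$$
M(p)=\int dt\,b(t)\exp\Big\{\frac i2\int_0^t[p+A(t'')]^2dt''\Big\}.\tag{S1}
$$

Taking the squared norm and averaging over shots gives Eq. (1). We omit the known phase-space factor. A transverse momentum $p_\perp$ changes the $m_i$ and multiplies $C$ by $e^{ip_\perp^2(t-t')/2}$, which leaves Eq. (3) unchanged.

### Linear ramp

Define $\tilde b(\varepsilon)=(2\pi)^{-1/2}\int b(t)e^{i\varepsilon t}dt$ and $\tilde C(\varepsilon,\varepsilon')=\overline{\langle\tilde b(\varepsilon')|\tilde b(\varepsilon)\rangle}$. For $A=\alpha t$, substitute $v=p+\alpha t$ in Eq. (S1). Up to a phase that depends only on $p$ and $\alpha$,

$$
M(p)=\frac{|x|}{\sqrt{2\pi}}\int d\varepsilon\,\tilde b(\varepsilon)\,e^{ix\varepsilon p}\int dv\,e^{ix(v^3/6-\varepsilon v)}.
$$

The inner Airy integral has saddle points $v=\pm k(\varepsilon)$, which describe forward and backward emission. The two groups stay separated in $p$ if the exposure time $L$ satisfies $|\alpha|L<2k_{\min}$. The forward saddle gives, up to a constant phase,

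$$
M(p)=\sqrt{|x|}\int d\varepsilon\,\frac{\tilde b(\varepsilon)}{\sqrt{k}}\,e^{ix(\varepsilon p-k^3/3)}.\tag{S2}
$$

The first correction has relative size $5|\alpha|/(24k^3)$, whatever the pulse shape. Integrating $\overline{\|M\|^2}e^{-i\nu xp}$ over $p$ produces the factor $2\pi\delta(\varepsilon-\varepsilon'-\nu)$, and hence Eq. (6).

## S.II. Reconstruction for an arbitrary monotonic ramp

By linearity, it suffices to show that a continuous Hermitian kernel $C$ on $W\times W$ vanishes if its spectrum (1) vanishes on an open set. This is a uniqueness-pair problem in the sense of Ref. [17]. We reduce it to the wave equation and use three standard theorems [18]. Below, $P(D)$ is a nonzero differential operator with constant coefficients.

- **Division (Theorem 7.3.2).** If $\mu$ has compact support and $\hat\mu/P$ is entire, then $P(D)u=\mu$ has a compactly supported solution. The supports of $u$ and $\mu$ have the same convex hull.
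- **Holmgren uniqueness (Theorem 8.6.5).** A distribution solving $P(D)u=0$ that vanishes on one side of a noncharacteristic $C^1$ surface vanishes near that surface.
- **Structure (Theorem 2.3.5).** A distribution supported on a smooth surface $h=0$ is locally a finite sum $\sum_ju_j\,\delta^{(j)}(h)$, where the $u_j$ are distributions along the surface.

### The data lie on a cone

The phase in Eq. (1) is $\xi\cdot X$, where

$$
X=(s,y,z)=\Big(t-t',\ \int_{t'}^tf,\ \int_{t'}^tf^2\Big),\qquad \xi=\big(p^2/2,\ p\alpha,\ \alpha^2/2\big).
$$

Let $\mu_+$ and $\mu_-$ be the images under $X$ of the measure $C\,dt\,dt'$ on $t>t'$ and $t<t'$. With $\hat\mu(\xi)=\int e^{i\xi\cdot X}d\mu$, we have $w=\hat\mu_+(\xi)+\hat\mu_-(\xi)$.

Since $W$ is bounded, $w$ is entire in $(p,\alpha)$, so it vanishes on $\mathbb C^2$. The corresponding points $\xi$ fill the complex cone

$$
P(\xi)\equiv\xi_2^2-4\xi_1\xi_3=0.
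$$

Fix real $(p,\alpha)\neq(0,0)$. The whole line through $\xi$ lies on the cone, so the projection of $\mu_++\mu_-$ under $X\mapsto\xi\cdot X$ is zero. But $\xi\cdot X=\frac12\int_{t'}^t(p+\alpha f)^2$ is positive for $t>t'$ and negative for $t<t'$. The two projections therefore vanish separately. Hence $\hat\mu_+(\xi)=0$ for real $(p,\alpha)$, and by analyticity on the whole complex cone.

The gradient of $P$ vanishes only at the origin. Thus $\hat\mu_+/P$ is holomorphic away from the origin, and it is entire by Hartogs' theorem. The division theorem gives

$$
P(D)u=\mu_+,\qquad \operatorname{supp}u\subset\mathcal K,\tag{S3}
$$

where $\mathcal K$ is the compact convex hull of $\operatorname{supp}\mu_+$.

### The source surface is noncharacteristic

Extend $f$ to a smooth bijection of $\mathbb R$ with positive derivative. At fixed $s>0$, we have $\partial y/\partial t'=f(t)-f(t')>0$, and $y$ takes all real values. So $(t,t')\mapsto(s,y)$ is a diffeomorphism from $\{t>t'\}$ onto $\{s>0\}$. The image of $X$ is therefore a smooth graph $z=Z(s,y)$.

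Direct differentiation gives $dZ=[f(t)+f(t')]\,dy-f(t)f(t')\,ds$. The function $h=z-Z(s,y)$ then satisfies

$$
P(\nabla h)=[f(t)+f(t')]^2-4f(t)f(t')=[f(t)-f(t')]^2>0.\tag{S4}
$$

Every level surface of $h$ in $s>0$ is noncharacteristic. This is the step that needs a monotonic ramp.

Let $F=\max_W|f|$. On $\mathcal K$ we have $0\le s\le|W|$, $|y|\le Fs$ and $0\le z\le F^2s$, so $\mathcal K$ can meet $s=0$ only at the origin. For a point of $\mathcal K$ with $s>0$, the associated interval $[t',t]$ has mean value $y/s\in[-F,F]$ of $f$. It therefore meets the compact set $f^{-1}([-F,F])$ and lies in a fixed bounded set. Consequently $Z=O(s)$, and $h$ is continuous on $\mathcal K$ if we set $h(0)=0$.

### Vanishing of the kernel

Suppose $h$ is not identically zero on $\operatorname{supp}u$. Then it has a positive maximum or a negative minimum there, at a point $X_0$ with $s>0$. Near $X_0$ we have $P(D)u=0$, because $\mu_+$ is supported on $h=0$. Also, $u$ vanishes on one side of the surface $h=h(X_0)$. By Eq. (S4) and Holmgren's theorem, $u=0$ near $X_0$, which is a contradiction.

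Thus $u$ is supported on $h=0$. Locally in $s>0$, write $u=\sum_{j\le j_0}u_j(s,y)\delta^{(j)}(h)$. In the coordinates $(s,y,h)$, the highest transverse derivative in $P(D)u$ is

$$
-P(\nabla h)\,u_{j_0}\,\delta^{(j_0+2)}(h).
$$

The measure $\mu_+$ contains no derivative of $\delta(h)$, so $u_{j_0}=0$. Descending in $j$ gives $u=0$, and hence $\mu_+=0$, in $s>0$. Since $X$ is injective for $t>t'$, $C$ vanishes there. Hermiticity and continuity give $C=0$ on all of $W\times W$. This proves the first assertion of Result 1.

### From the kernel to the density matrix

Under the spanning condition in (a), Eq. (3) determines the matrix $I(t)\rho(t)$. Its trace is $I(t)$, which proves (a).

For (b), put $v_i=\mathcal E\psi_i$. Let $D_i$ be the spectral filter onto $B_i$, and put $v_i'=D_ib/m_i$. Norms now include the time integral and the shot average, so that $\sum_i\|v_i\|^2=1$ and $\ell=\sum_i\|(1-D_i)v_i\|^2$. We have

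$$
v_i'-v_i=-(1-D_i)v_i+\sum_{j\ne i}\frac{m_j}{m_i}D_iv_j,
$$

and the two parts are orthogonal. The bands are disjoint, so $\sum_{i\ne j}\|D_iv_j\|^2\le\|(1-D_j)v_j\|^2$ for each $j$. With $R=\max|m_i/m_j|\ge1$, the Cauchy–Schwarz inequality gives

$$
\sum_i\|v_i'-v_i\|^2\le[1+(N-1)R^2]\,\ell\le\delta^2.
$$

At each time, $J$ and $I\rho$ are the Gram matrices of the $v_i'$ and the $v_i$. Viewing these families as Hilbert–Schmidt operators,

$$
\|v'v'^\dagger-vv^\dagger\|_1\le\|v'-v\|_2\,(\|v'\|_2+\|v\|_2).
$$

Integration over time yields $\int\|J-I\rho\|_1dt\le\delta(2+\delta)$. Finally,

$$
I\,\|J/\operatorname{Tr}J-\rho\|_1\le|I-\operatorname{Tr}J|+\|J-I\rho\|_1\le2\|J-I\rho\|_1,
$$

which proves Eq. (5). Where $\operatorname{Tr}J=0$, any state may be used in place of $J/\operatorname{Tr}J$.

## S.III. Protocol for a linear ramp

We have $d\Phi_\nu/d\varepsilon=k-k'$, which never vanishes for $\nu\ne0$. Define

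$$
r(\zeta)=\frac{\tilde C(\varepsilon,\varepsilon-\nu)}{\sqrt{kk'}\,|k-k'|}.
$$

Equation (6) becomes $\chi=\int_Yr\,e^{-ix\zeta}d\zeta$. The Fourier transform of Eq. (4) is the first formula in Eq. (7). Because $\tilde C$ is square integrable, $r\in L^2(Y)$ for almost every $\nu$.

It remains to recover $r$ with a band of its transform missing, for which we follow Donoho and Stark [19]. Let $\mathcal A$ map $r$ to $\chi/\sqrt{2\pi}$ restricted to $|x|\ge x_0$. Plancherel's theorem gives $\mathcal A^\dagger\mathcal A=1-Q$, with $0\le Q\le1$ and $\operatorname{Tr}Q=\kappa$. Hence $Q$ is compact and $\|Q\|\le\kappa$.

An eigenvalue equal to one would require a nonzero function with compact support whose Fourier transform also has compact support. This is impossible, so $\|Q\|<1$. Therefore $r=(1-Q)^{-1}\mathcal A^\dagger\chi/\sqrt{2\pi}$, which is the second formula in Eq. (7).

The operator $(1-Q)^{-1}\mathcal A^\dagger$ has norm $(1-\|Q\|)^{-1/2}$, so

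$$
\|\delta r\|^2\le\frac{\|\delta\chi\|^2}{2\pi(1-\|Q\|)}.
$$

By Cauchy–Schwarz, $|m_im_j|^2|\delta\tilde J_{ij}|^2\le k_{\max}^2|Y|\,\|\delta r\|^2$. Substituting $|Y|=\pi\kappa\alpha_0$ gives Eq. (8).

## S.IV. Free evolution and the statistical limit

### Removal of jitter and spectral phase

For any finite set of nonzero frequencies $\lambda$, take a sum of independent variables, one for each $\lambda$, equal to $0$ or $\pi/|\lambda|$ with equal probability. Its characteristic function vanishes on that set. This supplies the required delay distribution.

Free evolution gives $\tilde b(\varepsilon)=\sum_im_i\psi_i(0)\tilde{\mathcal E}(\varepsilon-E_i)$. The added delay multiplies $\tilde{\mathcal E}(\omega)$ by $e^{i\omega\tau}$. Therefore

$$
\tilde C(\varepsilon,\varepsilon-\nu)=\sum_{ij}m_im_j^*\rho_{ij}\;\overline{e^{i(\nu-\Delta_{ij})\tau}}\;\;\overline{\tilde{\mathcal E}(\varepsilon-E_i)\,\tilde{\mathcal E}^*(\varepsilon-\nu-E_j)}.
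$$

If $\nu$ is a gap or zero, only terms with $\Delta_{ij}=\nu$ survive. In these terms the two field arguments coincide, so the last factor is $S(\varepsilon-E_i)=\overline{|\tilde{\mathcal E}(\varepsilon-E_i)|^2}$. Equation (6) then gives

$$
\chi(\Delta,x)=\sum_{\Delta_{ij}=\Delta}K_{ij}(x)\rho_{ij},\qquad \chi(0,x)=\sum_i\eta_i\rho_{ii}.
$$

Their ratio is Eq. (10). Without the THz field, an electron falls in line $i$ with probability $\varrho_{ii}$.

### Separation of equal gaps

At most $N-1$ ordered pairs share a gap $\Delta\ne0$, and they have different first indices. Their functions $V_{ij}(x)$ are Fourier transforms of nonzero measures supported on the compact sets $\Phi_\Delta(E_i+\operatorname{supp}S)$. These sets are disjoint, because the lines are disjoint and $\Phi_\Delta$ is injective.

The $V_{ij}$ are therefore entire and linearly independent. The determinant formed by evaluating $d$ such functions at $d$ points is a nonzero analytic function of those points. Almost every choice of $N-1$ amplitudes thus makes all $G_\Delta$ invertible. If all gaps differ, almost every single amplitude does so.

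### Estimator and variance

Collect the $V_{ij}$ belonging to $\Delta$ into a column $\mathbf V(x)$. Draw $x$ at random for each shot, so that $G_\Delta=\mathbb E_x[\mathbf V^*\mathbf V^{T}]$. The yield $\chi(0,x)$ does not depend on $x$, so detection does not bias this distribution.

Assign to each streaked electron the vector

$$
\mathbf z_\Delta=G_\Delta^{-1}\mathbf V^*(x)\,e^{-i\Delta xp}.
$$

By Eq. (10), its mean is the vector of the corresponding $\varrho_{ij}$. Its second moment is $\mathbb E\|\mathbf z_\Delta\|^2=\operatorname{Tr}G_\Delta^{-1}$.

Average these vectors over $n_1$ streaked electrons, and estimate the populations from $n_0$ THz-free electrons. For independent electrons, such as one per shot,

$$
\mathbb E\|\hat\varrho-\varrho\|_2^2=\frac{\sum_{\Delta\ne0}\operatorname{Tr}G_\Delta^{-1}-\sum_{i\ne j}|\varrho_{ij}|^2}{n_1}+\frac{1-\sum_i\varrho_{ii}^2}{n_0}.
$$

Take $n$ to be a multiple of $N+1$, with $n_0=n/(N+1)$ and $n_1=Nn_0$. Using $\sum_i\varrho_{ii}^2\ge1/N$ gives Eq. (11).

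Now let the support of $S$ shrink to a frequency $\omega_0$. Then $V_{ij}(x)$ tends to a constant phase times $e^{-ix\zeta_{ij}}$, where $\zeta_{ij}=\Phi_\Delta(\omega_0+E_i)$. These numbers are distinct for pairs with the same gap.

Choose $x$ as $x_0$ plus two-valued variables, as above, so that its characteristic function vanishes at all their differences. Every $G_\Delta$ then tends to the identity, and $\sum_\Delta\operatorname{Tr}G_\Delta^{-1}\to N(N-1)$. This gives Eq. (12).

Narrow bands require long pulses. This is compatible with the condition $|\alpha|L<2k_{\min}$ in S.I, because raising the photon energy at fixed $\alpha k$ keeps the lags fixed while the allowed exposure grows without bound.

### Lower bound

We recall the argument of Ref. [15], in a form that allows conditioning on detection. In any scheme, the outcome $o$ of one electron has probability density proportional to $\operatorname{Tr}[\varrho\,\Pi(o)]$, with $\Pi(o)\ge0$.

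Let $\sigma_a$ be an orthonormal basis of the $N^2-1$ traceless Hermitian matrices. At the maximally mixed state, the score along $\sigma_a$ is $N\operatorname{Tr}[\sigma_a\Pi(o)]/\operatorname{Tr}\Pi(o)$ minus its mean. Positivity implies

$$
\sum_a(\operatorname{Tr}\sigma_a\Pi)^2=\operatorname{Tr}\Pi^2-\frac{(\operatorname{Tr}\Pi)^2}{N}\le\Big(1-\frac1N\Big)(\operatorname{Tr}\Pi)^2.
$$

Each electron therefore contributes at most $N(N-1)$ to the trace of the Fisher information $\mathcal F$. By the chain rule, this remains true when measurements are chosen adaptively. For any unbiased estimator, the Cramér–Rao inequality gives

$$
\mathbb E\|\hat\varrho-\varrho\|_2^2\ge\operatorname{Tr}\mathcal F^{-1}\ge\frac{(N^2-1)^2}{nN(N-1)}=\frac{(N+1)^2(N-1)}{Nn}
$$

at that state. This completes the proof of Result 3.
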